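\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{note}[theorem]{Note}

\def\Proof{\noindent{\it Proof -- }}
\def\finproof{\hfill$\square$\medskip}

\def\K{{\mathbb K}}
\def\F{{\bf F}}
\def\mFQSym{{}^m{\bf FQSym}}
\def\mPBT{{}^m{\bf PBT}}
\def\Dm{D^{(m)}}
\def\DPm{Dp^{(m)}}
\def\ov#1{\overline{#1}}

\begin{document}
\title[Free $m$-dendriform algebras and leading words]%
{Free $m$-dendriform algebras and leading words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $m$-dendriform algebras of J.-C. Novelli have $m+1$ operations, bound by
seven families of relations. Novelli proved that the free algebra on one
generator has the Fuss-Catalan numbers as dimensions, and that it is realized
inside the algebra of $m$-permutations.

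We give a short and self-contained proof of this theorem. The seven families
are instances of a single formula, which reduces on words to one identity
between three integers. This formula yields a spanning family of monomials
indexed by $(m+1)$-ary trees, and each tree can be read off the greatest word
of its monomial. Neither generating series nor the sylvester congruence are
involved. We then recover the description of the algebra by sylvester classes,
the Koszul property, and the dimensions of the dual.
\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

The free dendriform algebra on one generator has a basis indexed by binary
trees~\cite{Lod}. It embeds in the algebra of permutations~\cite{LR1}, where it
is spanned by the sums of sylvester classes~\cite{HNT}. Novelli and
Thibon~\cite{NT} extended the second half of this picture to $m$-permutations,
whose sylvester classes are counted by the Fuss-Catalan numbers and span an
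algebra $\mPBT$. Novelli~\cite{Nov} then supplied the first half. He split the
product of $m$-permutations into $m+1$ operations, called $m$-dendriform the
algebras satisfying the resulting relations, and proved that the word $1^m$
generates a free $m$-dendriform algebra, of Fuss-Catalan dimensions.

\medskip
His proof, the only one we know of, has five steps. The monomials are reduced
to normal forms by a case analysis on their root. The normal forms are counted
by solving a system of $m+2$ equations. The seven families of relations are
checked on words. The operations are shown to be compatible with the sylvester
congruence. Finally, each sylvester class is rebuilt from the generator by
means of reduction formulas on trees.

We keep from~\cite{Nov} the principle of an upper bound coming from the
relations and a lower bound coming from words, but we need only three short
propositions. The first one provides other normal forms, which are
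$(m+1)$-ary trees by their very shape, so that nothing has to be counted. The
second one checks all the relations at once. The third one replaces the last
two steps above: to see that the normal forms are independent, it is enough to
look at the greatest word of each of them. The result is
Theorem~\ref{th-main}. The only fact that we take for granted in its proof is
the number of $(m+1)$-ary trees.

\medskip
Other operads with the same dimensions are due to Leroux~\cite{Ler} and to
L\'opez, Pr\'eville-Ratelle and Ronco~\cite{LPR}. For $m\geq2$ they are not
isomorphic to Novelli's (see~\cite{Nov,LPR}). The paper~\cite{LPR} is
nevertheless the closest to ours: our normal forms are the mirror images of the
colored trees used there as a basis of the free $Dyck^m$ algebra. For $m=1$,
the role of the greatest word of a product or of a class is well
known~\cite{LR2,HNT}. What we add is the uniform treatment of Novelli's
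relations, and the observation that these normal forms are triangular in his
realization.

\bigskip
Section~\ref{sec-back} contains the definitions, and Section~\ref{sec-two}
shows the method on a small example. The whole proof is in
Section~\ref{sec-gen}. The last two sections, on which it does not depend,
derive the other results of~\cite{Nov} concerning $\mPBT$ and the dual operad.

\section{Background and notations}\label{sec-back}

We fix an integer $m\geq1$ and a field $\K$ of any characteristic. For an
integer $r\geq0$, we put $\ov r=\min(r,m)$. The indices of operations always
range over $\{0,\dots,m\}$.

\subsection{Words}

Letters are positive integers, and words of equal length are compared
lexicographically. Adding $p$ to all the letters of a word $w$ gives the word
$w[p]$. An \emph{$m$-permutation of degree $n$} is a word made of $m$ copies of
each of the letters $1,\dots,n$. If $\alpha$ and $\beta$ are $m$-permutations
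and $\alpha$ has degree $p$, then $\alpha\Cup\beta$ is the set of the shuffles
of $\alpha$ and $\beta[p]$.

An occurrence of a letter in a word is a (right-to-left) \emph{minimum} if no
strictly smaller letter stands to its right. For instance, the minima of
$23\underline{1}3\underline{1}\,\underline{2}$ are underlined.

\subsection{Trees and their words}\label{sec-trees}

A \emph{tree} will always be an $(m+1)$-ary tree: it is either empty, or a root
carrying a sequence $(T_0,\dots,T_m)$ of trees. We write $|T|$ for the number
of nodes of $T$. The trees with $n$ nodes are counted by the Fuss-Catalan
number~\cite[Section 7.5]{GKP}
\begin{equation}
C^{(m)}_n=\frac{1}{mn+1}\binom{mn+n}{n}.
\end{equation}

We attach to each tree $T$ an $m$-permutation $W_T$ of degree $|T|$. The empty
tree gets the empty word, and if $T=(T_0,\dots,T_m)$ has $n$ nodes,
\begin{equation}\label{eq-W}
W_T=w_m\,n\,w_{m-1}\,n\,\cdots\,n\,w_1\,n\,w_0,
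\qquad
w_i=W_{T_i}\bigl[\,|T_0|+\dots+|T_{i-1}|\,\bigr].
\end{equation}
Cutting $W_T$ at the $m$ copies of its greatest letter gives back the $w_i$,
hence the $W_{T_i}$. By induction, \emph{distinct trees have distinct words}.

\subsection{The algebra $\mFQSym$ and its operations}

Let $\mFQSym$ be the vector space with basis the nonempty $m$-permutations. We
write $\sigma$ for the basis element denoted by $\F_\sigma$ in~\cite{NT,Nov}.
If $\alpha$ has degree $p$, we set
\begin{equation}\label{eq-op}
\alpha\circ_i\beta=
\sum_{\substack{\sigma\in\alpha\Cup\beta\\ \ov{\mu_p(\sigma)}=i}}\sigma,
\end{equation}
where $\mu_p(\sigma)$ is the number of minima of $\sigma$ greater than $p$.

These minima are the minima of $\beta[p]$ that land to the right of the last
letter of $\alpha$. So~\eqref{eq-op} agrees with the definition of~\cite{Nov},
where $\circ_0$ is written $\prec$ and $\circ_m$ is written $\succ$.

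\subsection{$m$-dendriform algebras}

An \emph{$m$-dendriform algebra} is a vector space with bilinear operations
$\circ_0,\dots,\circ_m$ such that, for $0\leq i\leq j\leq m$ and all $u,v,w$,
\begin{equation}\tag{$R_{ij}$}
\sum_{k\,:\ \ov{k+i}=j}(u\circ_k v)\circ_i w
\ =\sum_{l\,:\ \min(l,j)=i}u\circ_j(v\circ_l w).
\end{equation}
This is the definition of~\cite[Section 4.1]{Nov}. Indeed, let $*$ be the sum
of all the operations. Sorting the pairs $(i,j)$ gives the seven families found
there, in the same order:
\begin{equation*}
\begin{array}{l@{\qquad}r@{\ =\ }l}
0=i=j   & (u\prec v)\prec w   & u\prec(v*w),\\[2pt]
0=i<j<m & (u\circ_j v)\prec w & u\circ_j(v\prec w),\\[2pt]
0=i<j=m & (u\succ v)\prec w   & u\succ(v\prec w),\\[2pt]
0<i=j<m & (u\prec v)\circ_i w & u\circ_i\bigl(\sum_{l\geq i}v\circ_l w\bigr),\\[2pt]
i=j=m   & (u*v)\succ w        & u\succ(v\succ w),\\[2pt]
0<i<j=m & \bigl(\sum_{k\geq m-i}u\circ_k v\bigr)\circ_i w & u\succ(v\circ_i w),\\[2pt]
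0<i<j<m & (u\circ_{j-i}v)\circ_i w & u\circ_j(v\circ_i w).
\end{array}
\end{equation*}
For $m=1$, these are the three dendriform relations.

We denote by $\Dm$ the free $m$-dendriform algebra on one generator $x$. It is
spanned by the \emph{monomials}, that is, the parenthesized products of copies
of $x$, and graded by the number of these copies. We denote by $\DPm$ the
subalgebra of $\mFQSym$ generated by $1^m$ under the
operations~\eqref{eq-op}.

\section{An example: the case $m=2$ in degree three}\label{sec-two}

For $m=2$, the six relations eliminate the six products
$u\circ_j(v\circ_i w)$ with $j\geq i$. For instance, $(R_{11})$ gives
\begin{equation}
u\circ_1(v\circ_1 w)=(u\circ_0 v)\circ_1 w-u\circ_1(v\circ_2 w).
\end{equation}
Twelve monomials remain in degree three. Let us evaluate them at $x=11$. In
degree two, with the greatest word written first, we have
\begin{equation}
\begin{aligned}
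x\circ_0x&=2211+2121+1221,\\
x\circ_1x&=2112+1212,\\
x\circ_2x&=1122.
\end{aligned}
\end{equation}
The greatest words of the twelve monomials are as follows.
\begin{equation*}
\begin{array}{c|ccc}
 & k=0 & k=1 & k=2\\ \hline
(x\circ_k x)\circ_0 x & 332211 & 332112 & 331122\\
(x\circ_k x)\circ_1 x & 322113 & 321123 & 311223\\
(x\circ_k x)\circ_2 x & 221133 & 211233 & 112233\\
x\circ_0(x\circ_k x)  &        & 322311 & 223311\\
x\circ_1(x\circ_k x)  &        &        & 223113
\end{array}
\end{equation*}
They are the words $W_T$ of the twelve ternary trees with three nodes. Since
they are distinct, the monomials are independent. The same thing happens for
every $m$ and in every degree, as we now prove.

\section{The general case}\label{sec-gen}

For a nonempty tree $T=(T_0,\dots,T_m)$, define recursively a monomial of
degree $|T|$ by
\begin{equation}\label{eq-M}
M_T=M_{T_0}\circ_0\bigl(M_{T_1}\circ_1\bigl(\cdots
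(M_{T_m}\circ_m x)\cdots\bigr)\bigr),
\end{equation}
where ``$M_{T_i}\circ_i$'' is omitted if $T_i$ is empty. Thus the tree with one
node gives $x$.

\subsection{The upper bound}

\begin{proposition}\label{prop-span}
The monomials $M_T$ span $\Dm$.
\end{proposition}

\Proof
Any monomial can be written as
\begin{equation}\label{eq-spine}
u_1\circ_{j_1}\bigl(u_2\circ_{j_2}\bigl(\cdots(u_r\circ_{j_r}x)\cdots\bigr)\bigr),
\end{equation}
where $r\geq0$ and the $u_h$ are monomials of smaller degree. Call
$(j_1,\dots,j_r)$ its \emph{spine}.

Suppose that the spine has two consecutive entries $j,i$ with $j\geq i$. By
$(R_{ij})$, the corresponding factor $u\circ_j(v\circ_i w)$ is a linear
combination of terms of two kinds. The terms $(u\circ_k v)\circ_i w$ shorten
the spine. The terms $u\circ_j(v\circ_l w)$ with $l>i$ keep its length and
increase its sum. As the entries are at most $m$, this cannot go on forever.

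So $\Dm$ is spanned by the monomials~\eqref{eq-spine} with $j_1<\dots<j_r$. By
induction on the degree, each $u_h$ is a linear combination of monomials
$M_S$. Expanding, we get monomials of the form~\eqref{eq-M}.
\finproof

\subsection{The relations on words}

\begin{proposition}\label{prop-rel}
With the operations~\eqref{eq-op}, $\mFQSym$ is an $m$-dendriform algebra.
\end{proposition}

\Proof
Let $\alpha,\beta,\gamma$ be $m$-permutations, the first two of degrees $p$ and
$q$. Both sides of each relation are sums of shuffles of $\alpha$, $\beta[p]$
and $\gamma[p+q]$. Fix such a shuffle $\sigma$, and call its letters
\emph{small}, \emph{medium} or \emph{large} according to their origin. Let
\begin{itemize}
\item $r$ be the number of medium minima of $\sigma$,
\item $s$ be the number of large minima of $\sigma$,
\item $t$ be the number of large minima once the small letters are erased.
\end{itemize}
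Erasing the large letters does not change the medium minima. Hence $\sigma$
occurs in $(\alpha\circ_k\beta)\circ_i\gamma$ exactly when
$(k,i)=(\ov r,\ov s)$, and in $\alpha\circ_j(\beta\circ_l\gamma)$ exactly when
$(j,l)=(\ov{r+s},\ov t)$, each time with coefficient $1$.

Erasing letters creates minima but destroys none among the remaining letters,
so $t\geq s$. If $r>0$, no small letter follows the last medium letter. The
letters counted by $t$ all follow that letter, so $t=s$ in this case. Whether
$r$ is zero or not, we obtain
\begin{equation}
s=\min(t,\,r+s).
\end{equation}
Therefore $\min(\ov t,\ov{r+s})=\ov s$, while of course
$\ov{\ov r+\ov s}=\ov{r+s}$. So each side of $(R_{ij})$ contains $\sigma$ once
if $(i,j)=(\ov s,\ov{r+s})$, and does not contain it otherwise.
\finproof

Consequently, there is a morphism $\varphi:\Dm\to\mFQSym$ sending $x$ to
$1^m$, and its image is $\DPm$.

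\subsection{The lower bound}

The \emph{leading word} of a nonzero homogeneous element of $\mFQSym$ is the
greatest word occurring in it.

\begin{lemma}\label{lem-lead}
Let $f$ and $g$ have leading words $\alpha$ and $\beta$, and let $p$ be the
degree of $f$. Write $\beta[p]=\beta'\beta''$ with $\beta''$ of length $i$. If
the letters of $\beta''$ are all equal, then $f\circ_i g$ has leading word
$\beta'\alpha\beta''$.
\end{lemma}

\Proof
Let $\gamma$ occur in $f$ and $\delta$ in $g$, and write
$\delta[p]=\delta'\delta''$ with $\delta''$ of length $i$. In a word $\sigma$
of $\gamma\circ_i\delta$, at least $i$ letters follow the last letter of
$\gamma$, so $\sigma$ is a shuffle of $\gamma$ and $\delta'$ followed by
$\delta''$. The letters of $\delta'$ exceed those of $\gamma$, whence
\begin{equation}
\sigma\ \leq\ \delta'\gamma\delta''\ \leq\ \beta'\alpha\beta''.
\end{equation}
The second inequality holds because $\gamma\leq\alpha$ and $\delta\leq\beta$,
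and it is strict unless $\gamma=\alpha$ and $\delta=\beta$. Finally,
$\beta'\alpha\beta''$ does occur in $\alpha\circ_i\beta$, since its minima
greater than $p$ are the $i$ letters of $\beta''$.
\finproof

\begin{proposition}\label{prop-lead}
The leading word of $\varphi(M_T)$ is $W_T$.
\end{proposition}

\Proof
We use induction on $n=|T|$, with the notation of~\eqref{eq-W}. The element
$\varphi(M_T)$ is obtained from $1^m$ in steps $i=m,m-1,\dots,0$, where step
$i$ applies $\varphi(M_{T_i})\circ_i$, or does nothing if $T_i$ is empty. Let
us shift all the intermediate leading words so that their greatest letter is
$n$. We start from $n^m$. If the leading word before step $i$ is
\begin{equation}
(w_m\,n)\cdots(w_{i+1}\,n)\ n^i,
\end{equation}
then by Lemma~\ref{lem-lead} and the induction hypothesis, it becomes
\begin{equation}
(w_m\,n)\cdots(w_{i+1}\,n)\ w_i\ n^i.
\end{equation}
For $i>0$, this is the form required before step $i-1$. For $i=0$, it is
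$W_T$.
\finproof

\subsection{Conclusion}

The elements $\varphi(M_T)$ have distinct leading words, so they are linearly
independent. Thus $\varphi$ sends a spanning family to an independent family.
It follows that the $M_T$ form a basis and that $\varphi$ is injective. We have
proved the main theorem of~\cite{Nov}, over any field.

\begin{theorem}\label{th-main}
The monomials $M_T$ form a basis of the free $m$-dendriform algebra $\Dm$, so
that $\dim\Dm_n=C^{(m)}_n$ for all $n\geq1$. The $m$-dendriform subalgebra
$\DPm$ of $\mFQSym$ generated by $\F_{1^m}$ is free on this generator, and
$\varphi$ is an isomorphism from $\Dm$ onto $\DPm$.
\end{theorem}

\section{Sylvester classes}\label{sec-sylv}

The \emph{sylvester congruence}~\cite{HNT} is generated by the moves
\begin{equation}\label{eq-sylv}
\cdots ac\cdots b\cdots\ \longleftrightarrow\ \cdots ca\cdots b\cdots
\qquad(a\leq b<c).
\end{equation}
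The space $\mPBT$ of~\cite{NT} consists of the elements of $\mFQSym$ whose
coefficients are constant on each class. Now that the dimensions of $\DPm$ are
known, an inclusion and an inequality suffice to identify the two spaces. Both
arguments are adapted from~\cite{HNT,NT,Nov}.

\begin{theorem}
We have $\DPm=\mPBT$.
\end{theorem}

\Proof
Let $f,g\in\mPBT$ be homogeneous, with $f$ of degree $p$. The coefficient of
$\sigma$ in $f\circ_i g$ depends only on $\mu_p(\sigma)$ and on the classes of
the restrictions of $\sigma$ to the letters $\leq p$ and to the letters $>p$. A
move~\eqref{eq-sylv} preserves $\mu_p$, since $c$ is a minimum of neither word
and the other letters keep their status. If $a\leq p<c$, it changes neither
restriction. Otherwise $a,b,c$ belong to the same restriction, which undergoes
a move, and the other one is unchanged. So $f\circ_i g\in\mPBT$. As
$1^m\in\mPBT$, we get $\DPm\subseteq\mPBT$.

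It remains to see that there are at most $C^{(m)}_n$ classes in degree $n$. Let
$\sigma$ be the greatest word of a class. It has no subword $a,c,b$ with
$a\leq b<c$. Indeed, on the way from $a$ to $c$, some letter $\leq b$ would be
immediately followed by a letter $>b$, and a move would increase $\sigma$. Now
write $\sigma=w_m\,n\cdots n\,w_0$. Taking $c=n$, we find that all the letters
of $w_j$ exceed all those of $w_i$ when $j>i$. So each $w_i$ is a shifted
$m$-permutation, again without such a subword. By induction, $\sigma$ is a
word $W_T$.
\finproof

\section{The dual of the $m$-dendriform operad}

The relations $(R_{ij})$ keep the variables in order. They thus define a
nonsymmetric operad, whose component of arity $n$ is $\Dm_n$.

Each product of three variables occurs in exactly one relation, on one side and
with coefficient $1$. Hence the Koszul dual operad is presented by operations
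$\perp_0,\dots,\perp_m$ and by declaring equal, for each $(i,j)$, all the terms
of $(R_{ij})$, with $\perp$ in place of $\circ$. This is the operad $m$-Dias
of~\cite[Section 5.1]{Nov}.

\subsection{The Koszul property}

We use Hoffbeck's criterion~\cite[Sections 3, 5 and 6]{Hof}; see also~\cite{DK}.
Consider a quadratic nonsymmetric operad with finitely many binary generators,
an order on the monomials of each arity which is compatible with composition,
and a set $N$ of monomials with two operations. Assume that
\begin{itemize}
\item[(a)] every monomial with two operations which is not in $N$ is a linear
combination of greater elements of $N$,
\item[(b)] the monomials in which each pair of adjacent operations belongs to
$N$ form a basis.
\end{itemize}
Then the operad and its dual are Koszul.

\begin{theorem}
The $m$-dendriform operad and the operad $m$-Dias are Koszul.
\end{theorem}

\Proof
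Record in a monomial the sequence of indices met from the root to each leaf.
Compare two monomials at the rightmost leaf where these sequences differ: the
shorter sequence is the greater one, and sequences of equal length are compared
lexicographically. This is the mirror image of the reverse-length
lexicographical order of~\cite[Section 3]{Hof}, so it is compatible with
composition. The sequence of the last leaf is the spine.

Let $N$ consist of all the $(u\circ_k v)\circ_i w$, and of the
$u\circ_j(v\circ_l w)$ with $j<l$. For $j\geq i$, all the terms of $(R_{ij})$
other than $u\circ_j(v\circ_i w)$ are in $N$ and are greater than it, which
gives~(a). The monomials described in~(b) are the $M_T$, so~(b) is
Theorem~\ref{th-main}.
\finproof

\subsection{The free $m$-Dias algebra}

\begin{theorem}
The free $m$-Dias algebra on one generator has dimension $\binom{n+m-1}{n-1}$
in degree $n$.
\end{theorem}

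\Proof
The relations include
\begin{equation}
\begin{aligned}
(u\perp_k v)\perp_i w&=u\perp_{\ov{k+i}}(v\perp_i w),\\
u\perp_j(v\perp_l w)&=u\perp_j(v\perp_{\min(l,j)}w).
\end{aligned}
\end{equation}
So each monomial of degree $n$ is equal to some
$x\perp_{j_1}(\cdots(x\perp_{j_{n-1}}x)\cdots)$ with
$m\geq j_1\geq\dots\geq j_{n-1}\geq0$. There are $\binom{n+m-1}{n-1}$ such
sequences.

To separate these monomials, define on the weakly decreasing sequences with
entries in $\{0,\dots,m\}$ the operations
\begin{equation}
u\perp_i v=\bigl(\,\ov{u+i},\ i,\ \min(v,i)\,\bigr),
\end{equation}
where sums and minima are taken entrywise. If $\ov{k+i}=j$, then
$(u\perp_k v)\perp_i w$ is equal to
\begin{equation}
\bigl(\,\ov{u+j},\ j,\ \min(v+i,j),\ i,\ \min(w,i)\,\bigr),
\end{equation}
and so is $u\perp_j(v\perp_l w)$ if $\min(l,j)=i$. These sequences therefore
span an $m$-Dias algebra. When $x$ is sent to the empty sequence, the monomial
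above is sent to $(j_1,\dots,j_{n-1})$, so these monomials are independent.
\finproof

\end{document}
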